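\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{center}
{\bf\Large Quintessential Inflation in Palatini Modified Gravity\\[4pt] without a Fifth Force}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider quintessential inflation in Palatini gravity, with a non-minimally coupled scalar field and an exponential potential of strength $\kappa$. We show that the existing model of this type, in which the coupling $\xi$ runs logarithmically, cannot both satisfy the Cassini bound and have a radiation era, whatever the size of the $R^2$ term. We then construct a model that does both. Its coupling flows to zero with the energy scale, it needs no $R^2$ term, and it has four parameters instead of five. For $0.6\leq\kappa\leq1$ it accommodates $n_s=0.974$, passes solar system and nucleosynthesis tests, and reduces at late times to exponential quintessence of strength $\kappa$, for which DESI data favour $\kappa\simeq0.7$. The evolution from the end of inflation to nucleosynthesis is controlled by analytic inequalities. Since $\kappa$ governs both periods of acceleration, the model predicts $r(1+w_0)^3\simeq0.013\,\alpha_s^2$, with $\alpha_s\simeq-0.002$.
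\end{abstract}

\section{Introduction}

Accelerated expansion occurs twice in the history of the Universe, once during cosmic inflation and again today. Quintessential inflation \cite{PV} attributes both episodes to one scalar field. Its potential must have two flat regions, more than a hundred orders of magnitude apart in density, and the field must travel between them without disturbing the hot big bang.

Palatini gravity, in which the connection is independent of the metric, is a useful setting for this problem, because an $R^2$ term flattens the potential without adding a degree of freedom \cite{Enckell,Antoniadis,DS}. Dimopoulos, Karam, S\'anchez L\'opez and Tomberg \cite{DKST1,DKST2} combined this term with an exponential potential and a logarithmically running non-minimal coupling $\xi$. They found numerical solutions with $\kappa\simeq0.3$, $n_s\simeq0.965$ and a present barotropic parameter $w_0\simeq-0.96$.

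The observational targets have since moved. Cosmic microwave background (CMB) data combined with DESI give $n_s=0.9742\pm0.0030$ \cite{SPT}. A fit of exponential quintessence to DESI DR2 and other data gives the strength $0.698^{+0.173}_{-0.202}$ \cite{AAN}. Keeping a single exponential has proved difficult. It fails in Palatini $F(R,X)$ gravity \cite{DDHR}, and in the non-minimal model of Ref.~\cite{Park}, where a second exponential is introduced. It succeeds with a coupling to the Holst invariant \cite{Holst}, with benchmark strengths of 10--20, but the strong-coupling prediction is $0.966\lesssim n_s\lesssim0.967$. Outside this class, a larger $n_s$ and evolving dark energy have been combined using modified $\alpha$-attractors \cite{KLSY} and kinetic braiding \cite{Braid}.

In this work we return to the action of Ref.~\cite{DKST1}. We first show that its logarithmic running leaves a fifth force far above the solar system limit, and that adjusting the parameters does not remove it. We then replace the running by a flow between two fixed points and move inflation to the neighbourhood of $\xi=\kappa^2/4$. The strength of the exponential in the Lagrangian can then be the strength measured for dark energy. To our knowledge, this is the first model with this action and potential that covers the whole cosmic history and passes the local tests of gravity.

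As in Ref.~\cite{DKST1}, we assume that some reheating mechanism supplies subdominant radiation at the end of inflation, and we treat this radiation as a traceless ideal fluid. We set $c=\hbar=m_P=1$, where $m_P$ is the reduced Planck mass.

\section{The model}

The action, in the Palatini formalism, is
\begin{equation}
S=\int{\rm d}^4x\sqrt{-g}\left[\frac12f(\varphi)R+\frac{\alpha}{4}R^2-\frac12(\partial\varphi)^2-V(\varphi)\right]+S_m[g_{\mu\nu},\psi]\,,
\label{action}
\end{equation}
with $\alpha\geq0$ and
\begin{equation}
f=1+\xi(\varphi)\,\varphi^2\,,\qquad V=M^4e^{-\kappa\varphi}\,.
\end{equation}
We define ${\rm d}\phi={\rm d}\varphi/\sqrt f$, with $\phi=0$ at $\varphi=0$, and $U=V/f^2$. In these variables the Einstein frame Lagrangian of the scalar \cite{Enckell,DKST1} is
\begin{equation}
P=\frac{X+\alpha X^2-U}{1+4\alpha U}\,,\qquad X=-\frac12(\partial\phi)^2\,.
\label{P}
\end{equation}
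Thus $\phi$ is canonical when $\alpha=0$. Its coupling to matter and the slope of its potential are
\begin{equation}
Q=\frac12\frac{{\rm d}\ln f}{{\rm d}\phi}=\frac{f'}{2\sqrt f}\,,\qquad
\lambda=-\frac{{\rm d}\ln U}{{\rm d}\phi}=\kappa\sqrt f+4Q\,,
\label{Qlambda}
\end{equation}
where the prime denotes ${\rm d}/{\rm d}\varphi$.

The running used in Refs.~\cite{DKST1,DKST2} is
\begin{equation}
\xi=\xi_*\left[1+\beta\ln(\varphi^2/\mu^2)\right]\,,\qquad\xi_*>0\,,\quad\beta<0\,.
\label{logrun}
\end{equation}
With an exponential potential, however, the energy scale is set by $V$ and not by $\varphi$. We therefore let $\xi$ run with $\ln V$, from a fixed point $\xi_*$ at high energy to zero at low energy:
\begin{equation}
\frac{{\rm d}\xi}{{\rm d}\ln V}=2\xi\left(1-\frac{\xi}{\xi_*}\right)
\quad\Rightarrow\quad
\xi=\frac{\xi_*}{1+e^{2\kappa(\varphi-L)}}\,,
\label{newrun}
\end{equation}
where $L$ is an integration constant. Like Eq.~(\ref{logrun}), this is a phenomenological choice. The idea of linking inflation and dark energy by a crossover between fixed points is due to Wetterich \cite{Wetterich}.

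Our model is Eq.~(\ref{newrun}) with $\alpha=0$. Its parameters are $\kappa$, $\xi_*$, $M$ and $L$. We write
\begin{equation}
y=\kappa\varphi\,,\qquad Y=\kappa L\,,\qquad\delta=1-\frac{4\xi_*}{\kappa^2}\,,\qquad c=\frac{\xi_*}{\kappa^2}\,,
\end{equation}
and work in the range
\begin{equation}
\begin{gathered}
0.5\leq\kappa\leq1\,,\qquad0<\delta\leq0.06\,,\qquad190\leq Y\leq253\,,\\
5\times10^{-14}\leq M^4\leq4\times10^{-11}\,.
\end{gathered}
\label{range}
\end{equation}
It follows that $0.235\leq c<0.25$ and $4\xi_*\geq0.94\,\kappa^2$. We shall see that the observations select values in this range. The potential has three regions.

\paragraph{Before the crossover.} For $y\leq y_1\equiv Y-10$, the ratio $\xi/\xi_*$ differs from unity by less than $e^{-20}$, and we neglect the difference. With $u=\sqrt{\xi_*}\,\phi$ we have $\sqrt{\xi_*}\,\varphi=\sinh u$ and
\begin{equation}
\lambda=\kappa\cosh u+4\sqrt{\xi_*}\tanh u\,.
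\label{lambdaI}
\end{equation}
Since $\kappa>2\sqrt{\xi_*}$, for $\phi\geq0$ we find
\begin{equation}
\frac{{\rm d}\lambda}{{\rm d}\phi}\geq4\xi_*\left(\frac{\sinh u}{2}+\frac{1}{\cosh^2u}\right)
=4\xi_*\left[1+\frac{\sinh u\,(\sinh u-1)^2}{2\cosh^2u}\right]\geq4\xi_*\,.
\label{steep}
\end{equation}
This region ends at $\phi_1$, where $\kappa\phi_1={\rm arsinh}(\sqrt c\,y_1)/\sqrt c<11.3$.

\paragraph{The crossover.} Here $f$ falls back to unity and $U$ has a well followed by a barrier. Both lie at a very low density, because
\begin{equation}
U\leq V\leq M^4e^{-180}<V_1\equiv3\times10^{-89}\qquad{\rm for}\quad y\geq y_1\,.
\label{V1}
\end{equation}

\paragraph{After the crossover.} The function $f-1=cy^2/[1+e^{2(y-Y)}]$ decreases for $y\geq Y$. Let $y_c>Y$ be the point where it equals $10^{-4}$. Then $e^{y_c-Y}\leq100\sqrt c\,y_c$, which gives $y_c<Y+9.5$. For $y\geq y_c$ we have $-2\kappa(f-1)<f'<0$, and so
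\begin{equation}
0<f-1\leq10^{-4}\,,\qquad|Q|\leq10^{-4}\,,\qquad|\lambda/\kappa-1|\leq4\times10^{-4}\,.
\label{tail}
\end{equation}

Although $y_c$ is large, the corresponding canonical value $\phi_c$ is not. We use
\begin{equation}
\frac{1}{\sqrt f}=\sqrt{\frac{1+e^{2(y-Y)}}{1+cy^2+e^{2(y-Y)}}}
\leq\frac{1}{\sqrt{1+cy^2}}+\frac{e^{y-Y}}{\sqrt{1+cy^2+e^{2(y-Y)}}}\,.
\end{equation}
The last term contributes at most $e^{-10}$ to the integral below $y_1$. Above $y_1$ we replace $1+cy^2$ in it by $cy_1^2$. Hence
\begin{equation}
\kappa\phi_c\leq\frac{{\rm arsinh}(\sqrt c\,y_c)}{\sqrt c}+{\rm arsinh}\left(\frac{100\,y_c}{y_1}\right)+e^{-10}<16.83\,.
\label{phic}
\end{equation}
We will show that kination carries the field further than this.

\section{Equation of motion}
\label{sec:eom}

For $\alpha=0$, and at late times for any $\alpha$, the field obeys
\begin{equation}
\ddot\phi+3H\dot\phi=\lambda U+Q(\rho-3p)
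\label{KG}
\end{equation}
in the Einstein frame, where $\rho$ and $p$ refer to the background fluid. Radiation decouples from the field for every $\alpha$, because it is traceless.

A quintessence field is effectively massless in the solar system. The post-Newtonian parameter $\gamma$ and the drift of Newton's constant are then \cite{DEF,PPN}
\begin{equation}
\gamma-1=-\frac{4Q_0^2}{1+2Q_0^2}\,,\qquad\frac{\dot G}{G}\simeq-2Q_0\dot\phi_0\,,
\label{local}
\end{equation}
where `0' denotes the present. The Cassini measurement $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini} requires
\begin{equation}
|Q_0|\leq2.5\times10^{-3}
\label{cassini}
\end{equation}
at two standard deviations. Lunar laser ranging gives $\dot G/G=(-5.0\pm9.6)\times10^{-15}\,{\rm yr}^{-1}$ \cite{LLR}.

\subsection{The slope needed for a radiation era}

For a canonical field with an exponential potential, radiation can overtake the field only if $\lambda>2$ \cite{CLW}. We need a version of this statement that allows a varying slope and an $R^2$ term.

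\medskip\noindent{\em For any $\alpha\geq0$, a field that starts with $w_\phi<\frac13$ keeps $w_\phi<\frac13$ for as long as $|\lambda|<2$. During this time $\rho_r/\rho_\phi$ decreases and $\rho_\phi<3U$.}\medskip

To prove it, let $D=1+4\alpha U$. Equation~(\ref{P}) gives
\begin{equation}
\rho_\phi=\frac{X+3\alpha X^2+U}{D}\,,\qquad\rho_\phi-3P=\frac{4U-2X}{D}\,.
\end{equation}
Thus $w_\phi<\frac13$ is equivalent to $X<2U$. On the boundary $X=2U$ we have $D=1+2\alpha X$, $\rho_\phi=3U$ and $\rho_\phi+P=2X$. There the continuity equation reads
\begin{equation}
(1+6\alpha X)\dot X+(1-6\alpha X)\dot U=-6HX(1+2\alpha X)\,.
\end{equation}
Substituting $\dot U=-\lambda\dot\phi\,U$, we obtain
\begin{equation}
(1+6\alpha X)\frac{{\rm d}}{{\rm d}t}\ln\frac XU=\frac32(1+2\alpha X)(\lambda\dot\phi-4H)\,.
\end{equation}
On the boundary $3H^2\geq\rho_\phi=\frac34\dot\phi^2$, so $|\dot\phi|\leq2H$. The right-hand side is therefore negative when $|\lambda|<2$, and the boundary cannot be reached from $X<2U$. Finally, $\rho_\phi<3U$ because $\rho_\phi$ increases with $X$.

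\subsection{Logarithmic running is excluded}

Consider Eq.~(\ref{logrun}) with $b\equiv-\xi_*\beta\geq0$. This includes a constant $\xi$ of either sign. Differentiation gives $\frac12\varphi f'=f-1-b\varphi^2$. With $\sigma=\kappa\sqrt f=\lambda-4Q$, this becomes
\begin{equation}
y\,\sigma\,Q=\sigma^2-\kappa^2-by^2\,.
\label{identity}
\end{equation}

The solution of Ref.~\cite{DKST1} has $b=9.4\times10^{-4}$, $\kappa\simeq0.3$ and $y_0\simeq250$. Sustained acceleration needs $\lambda_0\leq\sqrt2$, and Eq.~(\ref{identity}) then gives $Q_0<-0.11$. Hence $1-\gamma>0.04$, which is more than a thousand times the Cassini limit. At the minimum of $U$ we find $Q\simeq-0.24$. A coupling of this size produces $w\simeq2Q^2/3\simeq0.04$ in the matter era \cite{Amendola}, in line with the value reported in Ref.~\cite{DKST1}.

The problem is not confined to this choice of parameters. Note that $y_0=\ln[M^4/(f_0^2U_0)]$, with $U_0\sim10^{-120}$, is close to 250 for high-scale inflation.

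\medskip\noindent{\em Let $\alpha\geq0$, $\xi_*\beta\leq0$, $\kappa\geq10^{-3}$ and $200\leq y_0\leq300$. Suppose that inflation ends at $|\varphi|<\varphi_0$ with subdominant radiation, and that the field stays in the region $\varphi>-\varphi_0$, $f>0$. If $\lambda_0\leq\sqrt2$ and Eq.~(\ref{cassini}) holds, radiation does not dominate at any density above $6U_0$.}\medskip

To see this, define $E=y_0\sigma_0Q_0$ and $B=by_0^2$. The hypotheses give $\sigma_0<1.425$ and $|E|<1.069$, and Eq.~(\ref{identity}) gives $\kappa^2+B=\sigma_0^2-E<3.1$. For $\tau=\varphi/\varphi_0\in[-1,1]$ and $\ell=-\ln\tau^2\geq0$, Eq.~(\ref{logrun}) can be written as
\begin{equation}
\sigma^2=\kappa^2(1-\tau^2)+\sigma_0^2\tau^2+B\tau^2\ell=\kappa^2+E\tau^2+B\tau^2(1+\ell)\,.
\label{sigma}
\end{equation}
Because $\tau^2(1+\ell)\leq1$, the second form gives $\sigma^2\leq\sigma_0^2+|E|<3.1$, so $\sigma<1.761$. Next, Eq.~(\ref{identity}) gives
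\begin{equation}
Q=\frac{\tau E}{y_0\sigma}+\frac{B\tau\ell}{y_0\sigma}\,.
\end{equation}
We bound these terms using the first form of Eq.~(\ref{sigma}). Since $\sigma\geq|\tau|\sigma_0$, the first term is at most $|Q_0|$ in magnitude. For $\ell\leq20$ we use $\sigma\geq|\tau|\sqrt{B\ell}$, and the second term is at most $\sqrt{B\ell}/y_0<0.0394$. For $\ell>20$ we use $|\tau|\ell\leq20e^{-10}$ and $\sigma\geq\kappa\sqrt{1-\tau^2}$, and it is less than $0.015$. Therefore $|Q|<0.042$ and
\begin{equation}
|\lambda|<1.93\qquad{\rm for}\quad|\varphi|\leq\varphi_0\,.
\end{equation}
By the previous subsection, the field dominates over radiation until it first reaches $\varphi_0$. At that moment the total density is already below $6U_0$, which proves the statement.

In short, a logarithm varies too slowly to make the potential steep at early times and also leave $f$ flat today. Equation~(\ref{newrun}) can do both, and we use it from now on.

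\section{Inflation}

Let $N=\ln a$ and $x={\rm d}\phi/{\rm d}N$. During inflation
\begin{equation}
\frac{{\rm d}x}{{\rm d}N}=\left(3-\frac{x^2}{2}\right)(\lambda-x)\,.
\label{xeq}
\end{equation}
We assume that the field is on the slow-roll attractor $x\simeq\lambda$, and we compute the spectrum at leading order in slow roll. In terms of $z=1+y/2$,
\begin{equation}
f=1+(1-\delta)(1-z)^2\,,\qquad
g\equiv\frac{{\rm d}\varphi}{{\rm d}N}\simeq\lambda\sqrt f=\kappa\left[\delta+(1-\delta)z^2\right].
\end{equation}
For small $\delta$, the potential $U$ has a nearly flat inflection point at $z\simeq0$, however large $\kappa$ is. This is what allows inflation with $\kappa\simeq0.7$.

The slow-roll equation ${\rm d}z/{\rm d}N=\kappa g/2$ is integrated as in Ref.~\cite{DKST1}:
\begin{equation}
z=\sqrt{\frac{\delta}{1-\delta}}\,\cot\vartheta\,,\qquad g=\frac{\kappa\delta}{\sin^2\vartheta}\,,\qquad
\vartheta=\omega{\cal N}\,,\qquad\omega=\frac{\kappa^2}{2}\sqrt{\delta(1-\delta)}\,.
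\end{equation}
Here ${\cal N}$ is the number of e-folds left before this solution reaches $z=\infty$. The scalar spectrum is $U/(12\pi^2\lambda^2)=V/(12\pi^2fg^2)$. Taking its logarithmic derivative, we find
\begin{gather}
1-n_s=4\omega\cot\vartheta+\frac{\kappa g}{f}\left[1-(1-\delta)z(1-z)\right],\label{ns}\\
r=\frac{8g^2}{f}\,,\qquad U_*=\frac32\pi^2A_s\,r\,,\qquad M^4=U_*f^2e^{2(z-1)}\,.\label{rM}
\end{gather}
All quantities are evaluated when the pivot scale $0.05\,{\rm Mpc}^{-1}$ leaves the horizon, and $A_s=2.1\times10^{-9}$. The first term of Eq.~(\ref{ns}) is the standard result for inflection point inflation \cite{BDL}. As $\vartheta$ grows from $0$ to $\pi/2$, $n_s$ rises from about $1-4/{\cal N}$ to above $0.99$. Any value in $0.96\leq n_s\leq0.98$ is therefore attained by a suitable $\delta$.

Differentiating once more and expanding in $z$ and $\delta$, the running is
\begin{equation}
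\alpha_s\equiv\frac{{\rm d}n_s}{{\rm d}\ln k}=-\kappa^3g\left[1+\frac z2+{\cal O}(\delta)\right]\simeq-\frac{4\vartheta^2}{{\cal N}^2\sin^2\vartheta}\,.
\label{alphas}
\end{equation}
Since $f=2[1-z+{\cal O}(\delta)]$, the terms linear in $z$ cancel when we eliminate $g$:
\begin{equation}
r=\frac{4\alpha_s^2}{\kappa^6}\left[1+{\cal O}(\delta)\right].
\label{ralpha}
\end{equation}
This relation does not involve the number of e-folds.

Let $\Omega_r^{\rm end}$ be the radiation fraction at the end of inflation. Entropy conservation, with 106.75 initial degrees of freedom, gives the true number of e-folds as
\begin{equation}
N_*\simeq61.1+\frac14\ln\frac{U_*^2}{\Omega_r^{\rm end}\rho_{\rm end}}\,.
\end{equation}
Two small effects separate ${\cal N}$ from $N_*$. First, ${\cal N}$ includes the slow-roll e-folds beyond the end of inflation, which number at most $2/[\kappa^2(1-\delta)z_{\rm end}]\lesssim4$. Second, the field lags behind the slow-roll solution. For $z>0$ the slope increases, so Eq.~(\ref{xeq}) preserves $x\leq\lambda$, and the lag amounts to
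\begin{equation}
0\leq\int\left(\frac1x-\frac1\lambda\right){\rm d}\phi=\int\frac{{\rm d}x}{\lambda(3-x^2/2)}\leq\frac13\ln\frac{\sqrt3}{x_*}\lesssim2.5
\end{equation}
e-folds. For the reheating efficiencies considered below, $55\lesssim{\cal N}\lesssim68$. With $0.96\leq n_s\leq0.98$, Eqs.~(\ref{ns}) and (\ref{rM}) then put $\delta$ and $M^4$ within Eq.~(\ref{range}).

Inflation ends when $x=\sqrt2$. Since $x\leq\lambda$, we have $\lambda_{\rm end}\geq\sqrt2$ and $\phi_{\rm end}>0$. Until then $U/\rho_\phi\geq\frac23$, and Eq.~(\ref{steep}) gives
\begin{equation}
\frac{{\rm d}\ln(U/\rho_\phi)}{{\rm d}\phi}=x-\lambda\leq\sqrt2-\kappa-4\xi_*\phi
\end{equation}
for $\phi\geq0$. We integrate this from the point where the right-hand side vanishes. Using also ${\rm d}\ln\rho_\phi/{\rm d}\phi=-x\geq-\sqrt2$ and $U(0)=M^4$, we obtain
\begin{equation}
\phi_{\rm end}\leq\frac{\sqrt2-\kappa}{4\xi_*}+\frac{0.91}{\sqrt{4\xi_*}}<5.8\,,\qquad
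\rho_{\rm end}\geq M^4e^{-\sqrt2\phi_{\rm end}}>1.3\times10^{-17}\,.
\label{end}
\end{equation}

\section{Kination}
\label{sec:kin}

The field must pass the crossover before big bang nucleosynthesis (BBN). We now show that it does, without assuming that the potential is negligible.

Define $\Omega=\rho_\phi/(\rho_\phi+\rho_r)$, $s=\dot\phi/\sqrt{2\rho_\phi}$ and $\nu=1-s^2=U/\rho_\phi$. The exact equations are
\begin{equation}
\begin{gathered}
\frac{{\rm d}\phi}{{\rm d}N}=\sqrt{6\Omega}\,s\,,\qquad
\frac{{\rm d}s}{{\rm d}N}=3\nu\left(\lambda\sqrt{\frac\Omega6}-s\right),\\
\frac{{\rm d}\ln\rho_\phi}{{\rm d}N}=-6s^2\,,\qquad
\frac{{\rm d}\Omega}{{\rm d}N}=\Omega(1-\Omega)(4-6s^2)\,.
\end{gathered}
\label{system}
\end{equation}
For a free field, the freezing value and the radiation density at reheating are the constants \cite{Park}
\begin{equation}
\Phi=\phi+\sqrt6\,{\rm artanh}\sqrt\Omega\,,\qquad\rho_{\rm reh}=\frac{\rho_r^3}{\rho_\phi^2}\,.
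\label{Phi}
\end{equation}
With a potential they vary, and Eq.~(\ref{system}) gives
\begin{equation}
\frac{{\rm d}\Phi}{{\rm d}N}=\sqrt{6\Omega}\,(1-s)(2+3s)\,,\qquad\frac{{\rm d}\ln\rho_{\rm reh}}{{\rm d}N}=-12\nu\,.
\label{mono}
\end{equation}
Thus $\Phi$ cannot decrease while $\dot\phi\geq0$, whatever the shape of the potential.

Let $u_2$ be the positive root of $\cosh u+2\tanh u=2/\kappa$. We take the reheating efficiency in the range
\begin{equation}
10^{-11}\leq\Omega_r^{\rm end}\leq\Omega_{\rm max}\equiv4\exp\left[-\sqrt{\frac23}\;\frac{17-2u_2}{\kappa}\right].
\label{window}
\end{equation}

\paragraph{Leaving the plateau.} For $\phi\leq\phi_1$ the slope is positive, so $\dot\phi>0$. By Eq.~(\ref{lambdaI}), $\lambda$ reaches 2 only at $\phi\geq2u_2/\kappa$. Until then $\Omega\geq1-\Omega_r^{\rm end}$, by Sec.~\ref{sec:eom}. Afterwards, Eqs.~(\ref{mono}) and (\ref{window}) give
\begin{equation}
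\Phi\geq\frac{2u_2}{\kappa}+\sqrt6\,{\rm artanh}\sqrt{1-\Omega_r^{\rm end}}>\frac{17}{\kappa}-10^{-5}>\phi_c+0.16\,,
\label{Philow}
\end{equation}
where we used Eq.~(\ref{phic}). Since $\phi_1<11.3/\kappa$, we also have $\Omega=\tanh^2[(\Phi-\phi)/\sqrt6]>0.96$ up to $\phi_1$.

\paragraph{The fall.} Between $\phi_{\rm end}$ and $\phi_1$ we have $\lambda\geq\sqrt2+4\xi_*(\phi-\phi_{\rm end})$. The variable $s$ starts at $1/\sqrt3$, and by Eq.~(\ref{system}) it cannot drop below $\sqrt{0.96/3}>0.565$. Hence $\nu<0.681$ and ${\rm d}\phi/{\rm d}N>1.356$. Moreover,
\begin{equation}
\frac{{\rm d}\ln\nu}{{\rm d}\phi}=\sqrt{\frac6\Omega}\,s-\lambda\leq2.5-\lambda\,,
\end{equation}
so $\nu$ is bounded by a Gaussian in $\phi$ once the lower bound on $\lambda$ exceeds 2.5. Therefore
\begin{equation}
I\equiv\int_{\phi_{\rm end}}^{\phi_1}\nu\,{\rm d}N\leq\frac{0.681}{1.356}\left(\frac{2.5-\sqrt2}{4\xi_*}+\sqrt{\frac{\pi}{8\xi_*}}\right)<\frac{0.59}{\kappa^2}+\frac{0.66}{\kappa}\leq3.68\,.
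\end{equation}
Let $\Phi_1$ and $\rho_{\rm reh,1}$ be the values at $\phi_1$. We use Eqs.~(\ref{end}) and (\ref{mono}), together with $(1-s)(2+3s)\leq\frac52\nu$, to obtain
\begin{gather}
\rho_{\rm reh,1}\geq\rho_{\rm end}(\Omega_r^{\rm end})^3e^{-12I}>8\times10^{-70}\,,\label{rehlow}\\
\kappa\Phi_1\leq\kappa\left(\phi_{\rm end}+32.8+\tfrac52\sqrt6\,I\right)<42\,.\label{Phiup}
\end{gather}

\paragraph{Passing the barrier.} Beyond $\phi_1$, and while $\dot\phi>0$, we have $\Phi\geq\Phi_1$. Hence
\begin{equation}
\frac{{\rm d}\ln\rho_\phi}{{\rm d}\phi}=-\sqrt{\frac6\Omega}\,s\geq-\sqrt6\,\coth\frac{\Phi_1-\phi}{\sqrt6}
\quad\Rightarrow\quad
\rho_\phi\geq\rho_{\rm reh,1}\sinh^6\frac{\Phi_1-\phi}{\sqrt6}\,.
\end{equation}
For $\phi\leq\phi_c$, Eqs.~(\ref{Philow}) and (\ref{rehlow}) then give $\rho_\phi>6\times10^{-77}$. This is twelve orders of magnitude above the bound $V_1$ on the potential. The field cannot stop, and it passes $\phi_c$. Beyond $\phi_c$ the slope is positive again, so $\dot\phi$ stays positive.

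\paragraph{Freezing.} Since $U<V_1$, we have ${\rm d}(\rho_\phi-V_1)/{\rm d}N\leq-6(\rho_\phi-V_1)$, which gives
\begin{equation}
\frac{\rho_\phi}{\rho_r}\leq\frac{V_1}{\rho_r}+\sqrt{\frac{\rho_r}{\rho_{\rm reh,1}}}\,.
\end{equation}
Let `$B$' denote the temperature $10\,$MeV, shortly before BBN, when $\rho_r\simeq10^{-81}$. Then $\Omega_B<2\times10^{-6}$, and so $0<\Phi_B-\phi_B<0.004$. Using $1-s\leq\sqrt\nu$ in Eq.~(\ref{mono}), we also have ${\rm d}\Phi/{\rm d}N\leq5\sqrt{6V_1/\rho_r}$. This integrates to $0\leq\Phi_B-\Phi_1<0.002$. Consequently $|\phi_B-\Phi_1|<0.004$, and Eqs.~(\ref{Philow}) and (\ref{Phiup}) yield
\begin{equation}
\phi_B>\phi_c+0.15\,,\qquad Y<y_B<Y+52\,.
\label{frozen}
\end{equation}
The field is thus subdominant, and beyond the crossover, before BBN begins.

\section{Quintessence}

Non-relativistic matter pulls the field back, but not far. Equation~(\ref{KG}) can be written as
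\begin{equation}
\frac{{\rm d}x}{{\rm d}N}+\left(3+\frac{\dot H}{H^2}\right)x=\frac{\lambda U+Q(\rho-3p)}{H^2}\geq-3\times10^{-4}\,,
\end{equation}
where we used Eq.~(\ref{tail}) and $0\leq\rho-3p\leq3H^2$. The bracket is at least $0.99$ from now on, so $x>-3.1\times10^{-4}$. In the 25 e-folds up to the present, the field can retreat by less than $0.008$, which is well inside the margin in Eq.~(\ref{frozen}).

Equation~(\ref{tail}) therefore holds from BBN until today. To a few parts in $10^4$, the late Universe is described by general relativity and a minimally coupled field, which thaws from rest in an exponential potential of strength $\kappa$. This is the model fitted in Ref.~\cite{AAN}, so that fit applies to our $\kappa$.

For $\kappa\leq1$, the density of such a field falls by less than a factor of two before $\Omega_\phi$ reaches its present value $0.69$. Coincidence then requires $V(\varphi_B)\sim10^{-120}$, that is, a value of $y_B$ between 245 and 253 for the range of $M^4$ in Eq.~(\ref{range}). By Eq.~(\ref{frozen}), $y_B<242$ when $Y=190$ and $y_B>253$ when $Y=253$. The solution depends continuously on $Y$, so some intermediate $Y$ gives the observed dark energy density. This choice does not affect inflation.

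At leading order in $1+w$, the barotropic parameter of a thawing field is \cite{SS}
\begin{equation}
1+w=\frac{\kappa^2}{3}\left[\frac{1}{\sqrt{\Omega_\phi}}-\left(\frac{1}{\Omega_\phi}-1\right){\rm artanh}\sqrt{\Omega_\phi}\right]^2.
\end{equation}
At $\Omega_\phi=0.69$ this gives
\begin{equation}
1+w_0\simeq0.149\,\kappa^2\,,\qquad w_a\equiv-\left.\frac{{\rm d}w}{{\rm d}\ln a}\right|_0\simeq-0.216\,\kappa^2\,.
\label{w0}
\end{equation}
Also, $\dot\phi_0=H_0\sqrt{3\Omega_\phi(1+w_0)}<0.6\,H_0$, with $H_0\simeq7\times10^{-11}\,{\rm yr}^{-1}$. Equations~(\ref{tail}) and (\ref{local}) then imply
\begin{equation}
|\gamma-1|\leq4\times10^{-8}\,,\qquad\left|\frac{\dot G}{G}\right|_0<9\times10^{-15}\,{\rm yr}^{-1}\,,\qquad
\left|\frac{G_{\rm BBN}}{G_0}-1\right|\lesssim10^{-4}\,.
\label{passed}
\end{equation}
These values satisfy the Cassini, lunar ranging and BBN bounds.

\section{Results}

The preceding sections establish the following.

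\medskip\noindent{\em Let $0.5\leq\kappa\leq1$ and $0.96\leq n_s\leq0.98$, and let the reheating efficiency satisfy Eq.~(\ref{window}). Then $\xi_*$, $M$ and $L$ can be chosen so that the model of Eq.~(\ref{newrun}), with $\alpha=0$, has this $n_s$ and the observed $A_s$ at leading order in slow roll, is radiation dominated before BBN, has the observed dark energy density, and satisfies Eq.~(\ref{passed}).}\medskip

Table~\ref{table} lists examples. In all of them $r$ is far below the bound $r<0.036$ \cite{BICEP}. The running lies $1.6\sigma$ below the measurement $\alpha_s=0.0062\pm0.0052$ \cite{ACT}.

\begin{table}[h]
\begin{center}
\footnotesize
\begin{tabular}{ccccccccc}\hline
$\kappa$&$\xi_*$&$M$ [GeV]&$r$&$10^3\alpha_s$&$w_0$&$w_a$&$H_*^2$&$\Omega_{\rm max}$\\\hline
0.5&0.0605&$5.2\times10^{15}$&$1.3\times10^{-3}$&$-2.1$&$-0.96$&$-0.05$&$1.3\times10^{-11}$&$3.8\times10^{-10}$\\
0.6&0.0886&$3.9\times10^{15}$&$3.9\times10^{-4}$&$-2.1$&$-0.95$&$-0.08$&$4.0\times10^{-12}$&$7.8\times10^{-9}$\\
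0.7&0.1215&$3.0\times10^{15}$&$1.5\times10^{-4}$&$-2.1$&$-0.93$&$-0.11$&$1.5\times10^{-12}$&$7.9\times10^{-8}$\\
0.8&0.1593&$2.5\times10^{15}$&$6.4\times10^{-5}$&$-2.0$&$-0.90$&$-0.14$&$6.6\times10^{-13}$&$5.0\times10^{-7}$\\
1.0&0.2495&$1.8\times10^{15}$&$1.6\times10^{-5}$&$-2.0$&$-0.85$&$-0.22$&$1.7\times10^{-13}$&$8.1\times10^{-6}$\\\hline
\end{tabular}
\end{center}
\caption{Values of Eqs.~(\ref{rM}), (\ref{alphas}), (\ref{window}) and (\ref{w0}) for $n_s=0.974$ and ${\cal N}=60$. From top to bottom, $\vartheta=1.332$, 1.313, 1.302, 1.295 and 1.287. A shift of ${\cal N}$ by 3 changes $\alpha_s$ by about 10\% and $r$ by about 20\%.}
\label{table}
\end{table}

The reheating efficiency must also be large enough to outweigh the dark radiation produced by inflation. Here we give only an order-of-magnitude estimate. Gravitons carry a density $\sim10^{-2}H_{\rm end}^4$ \cite{Ford}. A curvature mode that re-enters the horizon during kination carries a fraction $\sim{\cal P}_\zeta(k)$ of the density and then redshifts as radiation \cite{Eroncel}. Referred to the end of inflation, its share is $\sim{\cal P}_\zeta\,k/k_{\rm end}$, with ${\cal P}_\zeta=H^2/(4\pi^2x^2)$. This is largest in the last few e-folds, when $x\gtrsim0.1$, so the dark radiation fraction is of order $H_*^2$ or less.

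A limit $\Delta N_{\rm eff}\lesssim0.1$ allows dark radiation at about 3\% of the initial thermal bath \cite{Park}, so we ask for $\Omega_r^{\rm end}\gtrsim100\,H_*^2$. This overlaps with Eq.~(\ref{window}) for $0.6\leq\kappa\leq1$. At $\kappa=0.7$ the allowed window includes
\begin{equation}
2\times10^{-10}\lesssim\Omega_r^{\rm end}\leq7\times10^{-8}\,.
\end{equation}
At $\kappa=0.5$ our sufficient condition falls just short of this requirement, and we do not claim viability there.

Eliminating $\kappa$ between Eqs.~(\ref{ralpha}) and (\ref{w0}), we obtain
\begin{equation}
r\,(1+w_0)^3\simeq0.013\,\alpha_s^2\,.
\label{consistency}
\end{equation}
This relation contains no model parameter and does not depend on reheating. Relations between inflation and dark energy are known in Higgs--dilaton cosmology \cite{HD} and for $\alpha$-attractors \cite{AKLV}, but they have a different form. A detection of $r$ above a few times $10^{-3}$, or of a positive running, would rule out the model in the range studied here. Restoring the $R^2$ term leaves the slow-roll scalar spectrum unchanged and divides $r$ by $1+4\alpha U_*$ \cite{Enckell}, so Eq.~(\ref{consistency}) would become an upper bound on $r$. The bounds of Sec.~\ref{sec:kin} have been derived only for $\alpha=0$.

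The model is not free of tuning. Keeping $n_s$ within $\pm0.005$ fixes $\delta$ to about 10\%, and hence $\xi_*$ to one part in $10^3$ at $\kappa=0.7$. The dark energy density has the sensitivity $|\partial\ln U_0/\partial\ln L|\simeq Y\sim200$. For comparison, Ref.~\cite{DKST1} has $\varphi_0\simeq|\mu|e^{-1/2\beta}$, which gives $|\partial\ln U_0/\partial\ln\beta|\simeq y_0/(2|\beta|)\sim10^3$. The most sensitive parameter is therefore tuned to a similar degree in the two models. Our model does not cross $w=-1$, unlike that of Ref.~\cite{Braid}, and would be excluded if such a crossing were established.

\section{Conclusions}

We have re-examined quintessential inflation in Palatini gravity with an exponential potential. When the non-minimal coupling is constant or decreases logarithmically, the Cassini bound and a flat potential today keep the slope below 2 along the field's path. Radiation then cannot take over, for any value of the $R^2$ coefficient.

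A coupling that flows to zero with the energy scale removes the obstruction. Inflation takes place near $\xi_*=\kappa^2/4$, with a spectral index that can match current data. The large value of $f$ then lets the field descend a hundred orders of magnitude in density within a canonical distance of $17\,m_P/\kappa$. A monotonic quantity guarantees that it covers this distance before BBN, after which gravity is Einsteinian to one part in $10^4$.

The resulting model has one parameter fewer than that of Ref.~\cite{DKST1} and passes the local tests which that model fails. For $\kappa=0.7$ and $n_s=0.974$ it gives $w_0\simeq-0.93$, $w_a\simeq-0.11$, $\alpha_s\simeq-0.002$ and $r\simeq1.5\times10^{-4}$. It remains to derive the flow in Eq.~(\ref{newrun}) from a fundamental theory.

\end{document}
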